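# Module categories over the semisimplified Taft category: a short proof, without regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paegelow proved that the regular indecomposable exact module categories over the semisimplified Taft category are classified by their Grothendieck groups. We give a short elementary proof, in every characteristic in which the Taft algebra is defined. An action of the category is a solution of four scalar equations on a forest. A Perron–Frobenius vector gives a solution, and uniqueness follows because a forest has leaves. Regularity is not needed, so we also obtain the classification of the non-regular module categories that Paegelow predicted.

## 1. Introduction

Let $n\ge2$, let $K$ be an algebraically closed field whose characteristic does not divide $n$, and let $\zeta\in K$ be a primitive $n$-th root of unity. The Taft algebra is the Hopf algebra generated by $g,z$ with
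$$g^n=1,\quad z^n=0,\quad gz=\zeta zg,$$
and coproduct $g\mapsto g\otimes g$, $z\mapsto z\otimes1+g\otimes z$. Its indecomposable modules are the $M_{\ell,s}$, for $1\le\ell\le n$ and $s\in\mathbb Z/n$. The module $M_{\ell,s}$ has a basis $x_0,\dots,x_{\ell-1}$ with $gx_k=\zeta^{s+k}x_k$ and $zx_k=x_{k+1}$, where $x_\ell=0$.

Let $\mathcal C$ be the semisimplification of the category of finite-dimensional modules [EO2, §2.3]. It is a fusion category. Its simple objects are the $M_{\ell,s}$ with $\ell<n$, and the projective modules $M_{n,s}$ become zero. Put $X=M_{2,0}$ and $Y=M_{1,1}$.

A *NIM-rep* is a representation of the ring $K_0(\mathcal C)$ on $\mathbb Z^I$, with $I$ finite and nonempty, in which objects act by nonnegative matrices and duals act by transposes. Isomorphisms are relabellings of $I$. We write $A$ and $T$ for the matrices of $X$ and $Y$. Since $T\ge0$ and $T^n=1$, $T$ is a permutation matrix.

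A NIM-rep is *transitive* if $A+T$ is irreducible, and *regular* if all cycles of $T$ have the same length. An exact module category is *regular* if its restriction to $\langle Y\rangle\simeq\mathrm{Vec}_{\mathbb Z/n}$ is a direct sum of equivalent indecomposable module categories.

**Theorem 1.** *The map $\mathcal M\mapsto K_0(\mathcal M)$ is a bijection from equivalence classes of indecomposable exact $\mathcal C$-module categories to isomorphism classes of transitive NIM-reps. It restricts to a bijection between the regular ones.*

**Theorem 2.** *The transitive NIM-reps, up to isomorphism, are as follows.*

*(a) There is one for each triple $(\Delta,d,[\sigma])$. Here $\Delta$ is an ADE diagram with Coxeter number $n$, $d$ divides $n$, and $[\sigma]$ is the conjugacy class of an automorphism of $\Delta$ that preserves each half of the bipartition and satisfies $\sigma^{n/d}=1$.*

*(b) If $n$ is odd, there is one more for each divisor $d$ of $n$, attached to the tadpole diagram $\mathsf T_{(n-1)/2}$.*

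*The regular ones are those in (a) with $\sigma=1$ and those in (b).*

### Previous results

The regular part of Theorem 1 is the main theorem of Paegelow [P, Theorem 4]. The regular part of Theorem 2 is his parametrization by ADET diagrams and divisors of $n$ [P, Proposition 2]. His "NIM $\mathbb N$-modules with bottom cell apex" are our NIM-reps. He also requires them to be *admissible*, meaning that $A$ and $T$ are diagonalizable over $\mathbb C$. This is automatic (§3). The non-regular classification is predicted, without proof, in the last remark of [P, §7].

The proof in [P] is the only one I know of. It has four stages:

1. It identifies a subcategory of $\mathcal C$ with an adjoint Verlinde category. This uses the classification of categories with $SO(3)$ fusion rules, separate arguments for small $n$, and lifting to characteristic zero.
2. It imports the ADE algebra objects and the ADE classification of module categories from [KO, O].
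3. It constructs type $\mathsf T$ by a 3-cocycle computation and equivariantization.
4. It proves uniqueness by categorical Clifford theory.

### What is new

The proof below uses none of these four stages. One construction and one uniqueness argument cover all diagrams and all characteristics. The non-regular cases of both theorems are also new, as far as I know.

The method is adapted from Etingof and Ostrik's treatment of $SL_q(2)$ [EO1]: present the category, write its generators in coordinates, use Perron–Frobenius weights, and argue from the leaves. Copeland and Edie-Michell [CE] use such a strategy for $\mathfrak{sl}_N$. Our presentation is in the spirit of Kazhdan–Wenzl [KW] and of $\mathfrak{gl}_2$ webs, and the link between the quantum Borel algebra and $GL_q(2)$ is in [EO2, §5]. The quivers of §5 are stable translation quivers in the sense of Riedtmann [R], with loops allowed. Gannon [G, §5.1] classified a closely related family of NIM-reps. We use no classification theorem from these papers.

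## 2. Standard facts used

Choose $q\in K$ with $q^2=\zeta$ and $q^n=-1$. For even $n$ either square root works, and for odd $n$ take $q=-\zeta^{(n+1)/2}$. Put $[k]=(q^k-q^{-k})/(q-q^{-1})$ and $\delta=[2]$. Then $[k]\neq0$ for $0<k<n$. Define polynomials $p_k(x,y)$ by
$$p_0=1,\qquad p_1=x,\qquad p_{k+1}=xp_k-yp_{k-1}.$$

**(F1) Fusion rules** [COZ]. The ring $K_0(\mathcal C)$ is commutative, $[Y]^n=1$, and $[M_{k+1,s}]=p_k([X],[Y])[Y]^s$ for $0\le k\le n-1$. In particular $p_{n-1}([X],[Y])=0$. Since $X^*\cong M_{2,-1}$, we also have $[X]=[Y][X^*]$.

**(F2) Jones–Wenzl idempotents** [W, KL]. The Temperley–Lieb algebra $TL_m$ has generators $e_1,\dots,e_{m-1}$. Its relations are $e_i^2=\delta e_i$, $e_ie_{i\pm1}e_i=e_i$, and $e_ie_j=e_je_i$ for $|i-j|>1$. It has a basis of planar diagrams. For $0\le k\le n-1$ there are idempotents $f_k\in TL_k$, with $f_0=f_1=1$ and $e_if_k=f_ke_i=0$ for $i<k$. For $1\le k\le n-2$ they satisfy
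$$f_{k+1}=f_k-\tfrac{[k]}{[k+1]}f_ke_kf_k,\qquad e_kf_ke_k=\tfrac{[k+1]}{[k]}f_{k-1}e_k.$$

**(F3) Graphs of norm less than 2** [GHJ, §1.4]. A finite connected bipartite multigraph has largest eigenvalue $2\cos(\pi/n)$ if and only if it is an ADE diagram with Coxeter number $n$. All its eigenvalues then have the form $2\cos(j\pi/n)$ with $0<j<n$.

**(F4) Module categories** [EGNO, Ch. 7]. A module category over a fusion category is exact if and only if it is semisimple. If it is also indecomposable, it has finitely many simple objects $L_i$, $i\in I$. A module structure is a $K$-linear monoidal functor to the category $\mathrm{Vec}_{I\times I}$ of finite-dimensional bigraded spaces, where $(V\otimes W)_{ik}=\bigoplus_jV_{ij}\otimes W_{jk}$. This functor sends $Z$ to $(\operatorname{Hom}(L_i,Z\otimes L_j))_{ij}$. Isomorphic monoidal functors give equivalent module categories.

**(F5) Cyclic groups** [EGNO, Example 7.4.10]. Since $H^2(L,K^\times)=0$ for finite cyclic $L$, the indecomposable semisimple $\mathrm{Vec}_{\mathbb Z/n}$-module categories are classified by their rank, which can be any divisor of $n$.

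## 3. From a NIM-rep to a forest

By (F1), the matrices of a NIM-rep satisfy
$$T^n=1,\qquad A=TA^{t}. \tag{1}$$
Consider any nonnegative integer matrix $A$ and permutation matrix $T$ satisfying (1). Transposing gives $A=A^tT$. Hence $A$ commutes with $T$ and with $A^t$. So $A$ and $T$ are normal matrices, which proves admissibility.

Define a permutation $\tau$ of $I$ by $T_{i,\tau i}=1$, and set
$$B=\begin{pmatrix}0&A\\A^t&0\end{pmatrix},\qquad R=\begin{pmatrix}0&T\\1&0\end{pmatrix}.$$
We view $B$ as a bipartite graph with vertices $i^+,i^-$ for $i\in I$, and with $A_{ij}$ edges between $i^+$ and $j^-$. The matrix $R$ is that of the permutation
$$\rho:\quad i^-\mapsto i^+\mapsto(\tau i)^-.$$
We have $RB=BR=A\oplus A$ and $R^2=T\oplus T$. So $\rho$ is an automorphism of $B$ that exchanges the two signs, $\rho^{2n}=1$, and
$$p_k(A,T)\oplus p_k(A,T)=p_k(RB,R^2)=R^k\,p_k(B,1). \tag{2}$$

Since $A^t=T^{n-1}A$ and $T^t=T^{n-1}$, the matrix $A+T$ is irreducible exactly when its underlying undirected graph is connected. This holds exactly when $\rho$ permutes the components of $B$ transitively.

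Call $(A,T)$ a **Dynkin pair** if (1) holds, $A+T$ is irreducible, and the components of $B$ are ADE diagrams with Coxeter number $n$. Recall that $p_{k-1}(2\cos\theta,1)=\sin k\theta/\sin\theta$. By (F3) and (2), every Dynkin pair therefore satisfies
$$p_{n-1}(A,T)=0. \tag{3}$$

**Lemma 3.** *The matrices of a transitive NIM-rep form a Dynkin pair.*

*Proof.* By (F1) and (2), the matrix $p_k(B,1)$ is nonnegative for $k\le n-1$ and zero for $k=n-1$. Apply these matrices to the Perron–Frobenius vector of a component of $B$. Its eigenvalue must be $2\cos\theta$ with $\theta=j\pi/n\in(0,\pi/2]$, and $\sin k\theta\ge0$ for $1\le k\le n$. If $j\ge2$, one of these $k\theta$ lies in $(\pi,2\pi)$, a contradiction. So $j=1$, and (F3) applies. ∎

**Proposition 4.** *For each Dynkin pair $(A,T)$ there is, up to equivalence, exactly one semisimple $\mathcal C$-module category on which $X$ and $Y$ act by the matrices $A$ and $T$.*

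*Proof of Theorem 1, given Proposition 4.* Let $\mathcal M$ be a nonzero finite semisimple module category. By adjunction, $K_0(\mathcal M)$ is a NIM-rep. Since $[X]$ and $[Y]$ generate $K_0(\mathcal C)$, a NIM-rep is determined by $(A,T)$, and $\mathcal M$ is indecomposable exactly when the graph of $A+T$ is connected. Lemma 3 and Proposition 4 now give the bijection.

The indecomposable summands of $\mathcal M$ over $\langle Y\rangle$ correspond to the cycles of $T$, and their ranks are the cycle lengths. By (F5), the two notions of regularity agree. ∎

If $n=2$, then $X=0$ and $\mathcal C=\mathrm{Vec}_{\mathbb Z/2}$. A Dynkin pair has $A=0$ and $T$ a cycle of length 1 or 2, so Proposition 4 is (F5). In §§4–5 we assume $n\ge3$, so that $\delta\ne0$.

## 4. A presentation of $\mathcal C$

Monoidal categories in this section are $K$-linear, additive and idempotent complete. We suppress associators and write tensor products of objects and of vectors by juxtaposition.

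A **datum** consists of objects $X,Y$, morphisms $u:Y\to XX$ and $v:XX\to Y$, and an isomorphism $t:Y^n\to\mathbf 1$, subject to four relations.

- **(R1)** $vu=\delta\cdot1_Y$.
- **(R2)** The morphisms $c=(1_X\otimes v)(u\otimes1_X):YX\to XY$ and $\bar c=(v\otimes1_X)(1_X\otimes u):XY\to YX$ are mutually inverse.
- **(R3)** $(1_X\otimes t)\,c_n=(-1)^{n+1}\,t\otimes1_X$, where $c_n:Y^nX\to XY^n$ applies $c$ a total of $n$ times.
- **(R4)** $1_Y\otimes t=t\otimes1_Y$.

**The standard datum in $\mathcal C$.** Let $x_0,x_1$ be the basis of $X=M_{2,0}$, and let $y$ span $Y=M_{1,1}$. Put
$$u(y)=q\,x_0x_1-q^{-1}x_1x_0,\qquad v(x_0x_1)=y=-v(x_1x_0),\qquad v(x_kx_k)=0,\qquad t(y^n)=1.$$
These maps commute with $g$. They commute with $z$ because
$$z(x_0x_0)=x_1x_0+x_0x_1,\quad z(x_0x_1)=x_1x_1,\quad z(x_1x_0)=q^2x_1x_1,\quad z(x_1x_1)=0.$$
Relations (R1) and (R4) are clear. We compute
$$c(yx_0)=-q\,x_0y,\quad c(yx_1)=-q^{-1}x_1y,\quad \bar c(x_0y)=-q^{-1}yx_0,\quad \bar c(x_1y)=-q\,yx_1.$$
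This gives (R2). It also gives (R3), since $(-q^{\pm1})^n=(-1)^{n+1}$.

**The Temperley–Lieb action.** For any datum, let $e_i\in\operatorname{End}(X^m)$ act by $uv$ on the factors $i$ and $i+1$. Then $e_i^2=\delta e_i$ by (R1). By (R2),
$$e_1e_2e_1=(u\otimes1)\,\bar cc\,(v\otimes1)=e_1,\qquad e_2e_1e_2=(1\otimes u)\,c\bar c\,(1\otimes v)=e_2.$$
So $TL_m$ acts on $X^m$. The maps $u$ and $v/\delta$ identify $Y$ with the image of the idempotent $e_1/\delta$ on $XX$.

Let $P_k$ be the image of $f_k$ on $X^k$. By (F2), the idempotents $f_k-f_{k+1}$ and $f_{k-1}e_k/\delta$ of $TL_{k+1}$ are the two products of $f_ke_k$ and $\frac{[k]}{\delta[k+1]}e_kf_k$. They therefore have isomorphic images, and
$$P_kX\cong P_{k+1}\oplus P_{k-1}Y\qquad(1\le k\le n-2). \tag{4}$$
Hence, in the split Grothendieck ring,
$$[P_k]=p_k([X],[Y])\qquad(0\le k\le n-1). \tag{5}$$
For the standard datum, (F1) now gives $P_kY^s\cong M_{k+1,s}$ and $P_{n-1}=0$.

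**Lemma 5.** *For any $\mathcal A$, evaluation on the standard datum is a bijection from isomorphism classes of $K$-linear monoidal functors $\mathcal C\to\mathcal A$ to isomorphism classes of data in $\mathcal A$ with $P_{n-1}=0$.*

*Proof.* Consider the strict $K$-linear monoidal category generated by $X,Y,u,v,t^{\pm1}$, subject to (R1)–(R4) and $f_{n-1}=0$. Let $\mathcal P$ be its additive idempotent completion. It has the stated universal property by construction. We show that the functor $\mathcal P\to\mathcal C$ given by the standard datum is an equivalence.

By (4), together with $YX\cong XY$ and $Y^n\cong\mathbf 1$, every word in $X,Y$ is a direct sum of objects
$$P_kY^s,\qquad 0\le k\le n-2,\quad 0\le s<n.$$
These objects map bijectively to the simple objects of $\mathcal C$. So it suffices to show that, in $\mathcal P$, their endomorphisms are scalars and there are no nonzero morphisms between distinct ones.

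*Step 1: morphisms without $t$.* Call a morphism between words *plain* if it is built from $u$, $v$ and identities by composition, tensor product and linear combination. Give $X$ degree 1 and $Y$ degree 2. Nonzero plain morphisms preserve degree.

Identifying $Y$ with the image of $e_1/\delta$ makes each word of degree $m$ a summand of $X^m$, and turns $u$ and $v$ into multiples of $e_1$. So plain morphisms are given by elements of $TL_m$. For $s\ge0$, the object $P_kY^s$ becomes the image of
$$f_{k,s}=\delta^{-s}f_k\,e_{k+1}e_{k+3}\cdots e_{k+2s-1}.$$

Let $k+2s=k'+2s'=m$, and let $D\in TL_m$ be a diagram. In $f_{k',s'}Df_{k,s}$, the cups and caps of the displayed $e_i$ turn $D$ into a multiple of a planar diagram from $k$ points to $k'$ points. Unless this is an identity diagram, it joins two adjacent points on one side, and so is killed by $f_k$ or $f_{k'}$. Therefore:

$(*)$ *For all integers $s,s'\ge0$, a plain morphism induces the zero map $P_kY^s\to P_{k'}Y^{s'}$ unless $(k,s)=(k',s')$, in which case it induces a scalar.*

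*Step 2: moving $t$ outside.* By (R3), (R4) and induction on a word $w$, we have $t\otimes1_w=(1_w\otimes t)\theta_w$, where $\theta_w$ is plain and has a plain inverse. So every morphism between words is a linear combination of composites of plain morphisms and morphisms $1\otimes t^{\pm1}$.

By the interchange law, we may perform every $t^{-1}$ first and every $t$ last. By (R4), all of them may be kept at the right end of the word. Hence $\operatorname{Hom}(w,w')$ is spanned by the morphisms
$$(1_{w'}\otimes t^{\otimes a})\circ\phi\circ(1_w\otimes t^{\otimes b})^{-1},\qquad \phi:wY^{nb}\to w'Y^{na}\text{ plain}.$$

Take $w=X^kY^s$ and $w'=X^{k'}Y^{s'}$ with $0\le s,s'<n$. The idempotents $f_k$ and $f_{k'}$ commute past the outer factors. By $(*)$, the induced map $P_kY^s\to P_{k'}Y^{s'}$ vanishes unless $k=k'$ and $s+nb=s'+na$. In that case $s=s'$ and $a=b$, and the map is a scalar. ∎

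## 5. Proof of Proposition 4

Fix a Dynkin pair $(A,T)$. By (3) and (5), any datum in $\mathrm{Vec}_{I\times I}$ with dimension matrices $A,T$ has $P_{n-1}=0$. By Lemma 5 and (F4), it suffices to show that there is exactly one such datum up to isomorphism.

### 5.1 The equations

Since $B$ is a forest, the entries of $A$ are 0 or 1. Draw an arrow $a:i\to j$ when $A_{ij}=1$, and identify it with the edge $\{i^+,j^-\}$ of $B$.

Equation (1) says that $A_{ij}=A_{j,\tau i}$. So each arrow $a:i\to j$ has a successor $a':j\to\tau i$, and $a''$ is the arrow $\tau a:\tau i\to\tau j$. The map $a\mapsto a'$ is a bijection from the arrows into $j$ to the arrows out of $j$.

As $n\ge3$, the graph $B$ has no isolated vertex. So each $i$ is joined to $\tau i$ by a path of arrows, and the quiver is connected.

Choose basis vectors $x_a\in X_{ij}$ and $y_i\in Y_{i,\tau i}$. Morphisms $u,v,t$ are then given by scalars $u_a,v_a\in K$ and $t_i\in K^\times$:
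$$u(y_i)=\sum_{a\text{ out of }i}u_a\,x_ax_{a'},\qquad v(x_ax_{a'})=v_a\,y_i,\qquad t(y_iy_{\tau i}\cdots y_{\tau^{n-1}i})=t_i.$$
The grading forces $v(x_ax_b)=0$ for $b\neq a'$. For $a:i\to j$ we obtain
$$c(y_ix_{\tau a})=u_av_{a'}\,x_ay_j,\qquad \bar c(x_ay_j)=v_au_{a'}\,y_ix_{\tau a}.$$
Put $w_a=u_av_a$. Relations (R1)–(R4) become the following equations, for all vertices $i$ and arrows $a:i\to j$:
$$\sum_{b\text{ out of }i}w_b=\delta, \tag{E1}$$
$$w_aw_{a'}=1, \tag{E2}$$
$$t_j\prod_{k=0}^{n-1}u_{\tau^ka}\,v_{\tau^ka'}=(-1)^{n+1}t_i, \tag{E3}$$
$$t_{\tau i}=t_i. \tag{E4}$$

### 5.2 Existence

**Weights.** *There are $r_i\in K^\times$ with $r_{\tau i}=r_i$ and $\sum_{j:\,i\to j}r_j=\delta r_i$.*

First work over $\mathbb C$, with $\xi=e^{\pi\sqrt{-1}/n}$ in place of $q$. Let $r$ be the positive eigenvector of $B$ with eigenvalue $\xi+\xi^{-1}$ whose maximum on each component is 1. It is unique, hence $\rho$-invariant.

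Every edge of an ADE diagram lies on a path $b_1,\dots,b_\ell$ that starts at a leaf and whose interior vertices have degree 2. Along this path the eigenvalue equation gives $r(b_k)=[k]_\xi\,r(b_1)$. Since $[n]_\xi=0$, positivity forces $\ell<n$. So all coordinates of $r$ are units of the ring
$$\Lambda=\mathbb Z\big[\xi,\ [1]_\xi^{-1},\dots,[n-1]_\xi^{-1}\big].$$

The irreducible factors of $x^n+1$ over $\mathbb Z$ are cyclotomic polynomials $\Phi_{2e}$ with $e\mid n$. One of them vanishes at $q$, and it has $e=n$ because $q^2$ has order $n$. So $\xi\mapsto q$ defines a ring homomorphism $\Lambda\to K$. Take $r_i$ to be the image of $r(i^+)=r(i^-)$.

**Signs.** *There are $\varepsilon_i=\pm1$ with $\varepsilon_j=(-1)^{n+1}\varepsilon_i$ for every arrow $i\to j$.*

For odd $n$, take $\varepsilon_i=1$. For even $n$, let the components of $B$ be $\Delta_k=\rho^k\Delta_0$, for $k\in\mathbb Z/m$. If $m$ were odd, $\rho^m$ would exchange the two halves of the bipartition of $\Delta_0$. The only ADE diagrams with such an automorphism are the $\mathsf A_{2\ell}$, and their Coxeter numbers are odd. So $m$ is even. Put $\varepsilon_i=(-1)^k$ when $i^+\in\Delta_k$. If $i\to j$, then $j^-\in\Delta_k$, so $j^+=\rho(j^-)\in\Delta_{k+1}$, as required.

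**The solution.** For $a:i\to j$, set
$$\boxed{\,u_a=1,\qquad v_a=r_j/r_i,\qquad t_i=\varepsilon_i\,r_i^{\,n}.\,} \tag{6}$$
Then (E1) is the eigenvalue equation. Since $v_{\tau^ka'}=r_i/r_j$ for all $k$, equations (E2) and (E3) hold. The path $i\to j\to\tau i$ gives $\varepsilon_{\tau i}=\varepsilon_i$, so (E4) holds.

### 5.3 Uniqueness

We use the following observation twice.

> **Leaf principle.** If $S$ is a nonempty set of edges of a finite forest, some vertex meets exactly one edge of $S$.

Take any solution of (E1)–(E4). By (E2), all $u_a$ and $v_a$ are nonzero. We rescale the bases to reach (6).

*Step 1: $w_a=r_j/r_i$ for each $a:i\to j$.* Equations (E1) and (E2) give one equation at each vertex $i^+$ and each vertex $j^-$ of $B$:
$$\sum_{a\text{ out of }i}w_a=\delta,\qquad\sum_{a\text{ into }j}w_a^{-1}=\delta.$$
Two solutions cannot differ on exactly one edge at a vertex. By the leaf principle they agree everywhere. So $w$ is the same as in (6).

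*Step 2: we may assume $u_a=1$ for all $a$.* Rescale $x_a$ by $\alpha_a$ and $y_i$ by $\beta_i$. For $a:i\to j$, this multiplies $u_a$ by
$$\mu_a=\beta_i\,\alpha_a^{-1}\alpha_{a'}^{-1}.$$
We claim that the $\mu_a$ are independent in the free abelian group on the symbols $\alpha_a,\beta_i$. Suppose that $\prod_a\mu_a^{k_a}=1$ with $k_a\in\mathbb Z$. The exponent of $\beta_i$ gives $\sum_{a\text{ out of }i}k_a=0$. The exponent of $\alpha_{a'}$ gives $k_a+k_{a'}=0$, also when $a'=a$. Together these give $\sum_{a\text{ into }j}k_a=0$. So the $k_a$ sum to zero at every vertex of $B$, and the leaf principle gives $k_a=0$ for all $a$.

Thus $\mu_a\mapsto u_a^{-1}$ defines a homomorphism from a subgroup of this free abelian group to $K^\times$. It extends to the whole group because $K^\times$ is divisible. The extension is a rescaling that makes every $u_a$ equal to 1. By Step 1, we then have $v_a=r_j/r_i$.

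*Step 3: normalizing $t$.* The quiver is connected, so (E3) now determines the $t_i$ up to one common factor. Rescale every $x_a$ by $\lambda$ and every $y_i$ by $\lambda^2$. This fixes all $u_a$ and $v_a$ and multiplies every $t_i$ by $\lambda^{2n}$. Since $K$ is algebraically closed, a suitable $\lambda$ gives (6).

This proves Proposition 4, and with it Theorem 1. ∎

## 6. Proof of Theorem 2

By Lemma 3 and Proposition 4, transitive NIM-reps are the same as Dynkin pairs.

The pair $(A,T)$ is recovered from the signed graph $B$ and $\rho$ as follows. Take $I$ to be the set of negative vertices, put $i^+=\rho(i)$ and $\tau=\rho^2|_I$, and read off $A$ from the edges. Applied to any signed bipartite graph with a sign-reversing automorphism satisfying $\rho^{2n}=1$, this recipe gives matrices satisfying (1). So we must list such $(B,\rho)$ in which the components are ADE diagrams with Coxeter number $n$, permuted transitively by $\rho$.

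Let $m$ be the number of components, let $\Delta$ be one of them, and put $\sigma=\rho^m|_\Delta$. Then $m\mid 2n$ and $\sigma^{2n/m}=1$. Moreover, $\sigma$ exchanges the halves of the bipartition exactly when $m$ is odd. Another choice of component gives an isomorphic pair $(\Delta,\sigma)$.

Conversely, any such $(\Delta,m,\sigma)$ determines $B=\Delta\times\{0,\dots,m-1\}$, with
$$\rho(b,k)=(b,k+1)\quad(k<m-1),\qquad\rho(b,m-1)=(\sigma b,0).$$
By the parity condition, there are exactly two bipartite signings of $B$ that $\rho$ reverses. They give isomorphic results, since $\rho$ itself carries one to the other. So Dynkin pairs are classified by $\Delta$, $m$ and the conjugacy class of $\sigma$.

If $m=2d$ is even, we obtain family (a). If $m=d$ is odd, then $n$ is odd, $\Delta=\mathsf A_{n-1}$, $\sigma$ is its reflection, and $d$ is any divisor of $n$. This is family (b), and $\Delta/\sigma=\mathsf T_{(n-1)/2}$.

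Finally, the cycle lengths of $\tau$ are $m/2$ times those of $\sigma$. In (a), $\sigma$ fixes a vertex, because an automorphism of a finite tree fixes a vertex or flips an edge. So the NIM-rep is regular exactly when $\sigma=1$. In (b), all cycles of $\sigma$ have length 2, so the NIM-rep is regular. ∎

In both regular cases, $d$ is the common cycle length of $\tau$, and $\Gamma=\Delta/\sigma$ is the graph by which $X$ acts on the sums over $\tau$-cycles. These are the invariants $(\Gamma,d)$ of [P].

## References

- **[CE]** D. Copeland, C. Edie-Michell, *Cell systems for $\overline{\operatorname{Rep}(U_q(\mathfrak{sl}_N))}$ module categories*, arXiv:2301.13172.
- **[COZ]** H. Chen, F. Van Oystaeyen, Y. Zhang, *The Green rings of Taft algebras*, Proc. Amer. Math. Soc. 142 (2014).
- **[EGNO]** P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, Amer. Math. Soc., 2015.
- **[EO1]** P. Etingof, V. Ostrik, *Module categories over representations of $SL_q(2)$ and graphs*, Math. Res. Lett. 11 (2004); arXiv:math/0302130.
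- **[EO2]** P. Etingof, V. Ostrik, *On semisimplification of tensor categories*, arXiv:1801.04409.
- **[G]** T. Gannon, *Boundary conformal field theory and fusion ring representations*, arXiv:hep-th/0106105.
- **[GHJ]** F. Goodman, P. de la Harpe, V. Jones, *Coxeter Graphs and Towers of Algebras*, Springer, 1989.
- **[KL]** L. Kauffman, S. Lins, *Temperley–Lieb Recoupling Theory and Invariants of 3-Manifolds*, Princeton Univ. Press, 1994.
- **[KO]** A. Kirillov Jr., V. Ostrik, *On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories*, Adv. Math. 171 (2002); arXiv:math/0101219.
- **[KW]** D. Kazhdan, H. Wenzl, *Reconstructing monoidal categories*, Adv. Soviet Math. 16 (1993).
- **[O]** V. Ostrik, *Module categories, weak Hopf algebras and modular invariants*, Transform. Groups 8 (2003); arXiv:math/0111139.
- **[P]** R. Paegelow, *2-representation theory of the Taft algebra*, arXiv:2610.28534.
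- **[R]** C. Riedtmann, *Algebren, Darstellungsköcher, Überlagerungen und zurück*, Comment. Math. Helv. 55 (1980).
- **[W]** H. Wenzl, *On sequences of projections*, C. R. Math. Rep. Acad. Sci. Canada 9 (1987).
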